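\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\Prob{\mathbf P}
\def\E{\mathbf E}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\one{\mathbf 1}

\begin{document}
\title{Gaussian Limit for the Zeta Zeros of Random Curves and Surfaces over a
Finite Field\footnote{MSC 2020: 11G25 (primary), 11M50, 60F05 (secondary).
Keywords: zeta functions, complete intersections, Selberg's central limit theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish Selberg's central limit theorem for the zeta functions of smooth
plane curves, complete intersection curves and surfaces in $\PP^3$ of large degree
over a fixed finite field. The number of zeros in an arc is asymptotically
Gaussian at every scale above the mean spacing.
\end{abstract}

\section{Introduction and Statement of Results}

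Let $k=\F_q$ be a fixed finite field and let $S_d$ be the space of forms of degree
$d$ in $k[x_0,\dots,x_n]$. We fix integers $m,n$ such that
$$m=1,\ n\geq 2\qquad\text{or}\qquad m=2,\ n=3,$$
and put $c=n-m$. Choose $F_1,\dots,F_c\in S_d$ independently and uniformly, and
let $X\subset\PP^n$ be the scheme $F_1=\dots=F_c=0$. We write $\Prob$ and $\E$ for
the corresponding probability and expectation, and $\cS$ for the event that $X$ is
smooth of dimension $m$. By a {\it random smooth} $X$ we mean $X$ conditioned on
$\cS$. For $n=2$ this is a uniformly chosen smooth plane curve of degree $d$, and
for $m=2$ it is a uniformly chosen smooth surface of degree $d$. All limits are
taken as $d\to\infty$.

By the theorems of Weil and Deligne ([De]), the zeta function of a smooth $X$
equals $\cL(u)^{(-1)^{m+1}}\prod_{i=0}^m(1-q^iu)^{-1}$, where
$$\cL(u)=\prod_{j=1}^b\bigl(1-q^{m/2}e^{i\theta_j}u\bigr)\in\mathbb Z[u],
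\qquad\theta_j\in\mathbb R/2\pi\mathbb Z .$$
We call the $\theta_j$ the zeros of $X$. Their number is
$b=d^{n-1}((n-1)d-n-1)+2$ for curves and $b=(d-1)(d^2-3d+3)$ for surfaces, so
$b\asymp d^n$ in both cases. The power sums $p_r=\sum_je^{ir\theta_j}$ are real, and
\begin{equation}\label{count}
\#X(\F_{q^r})=\sum_{i=0}^mq^{ir}+(-1)^mq^{rm/2}p_r .
\end{equation}
For a real function $f$ on the circle we put
$$N(f)=\sum_{j=1}^bf(\theta_j),\qquad
\bar f=\frac1{2\pi}\int_0^{2\pi}f\,d\theta,\qquad
a_r(f)=\frac1\pi\int_0^{2\pi}f(\theta)\cos r\theta\,d\theta ,$$
and $N(I)=N(\one_I)$ for an arc $I$. If $f$ is a trigonometric polynomial, then
\begin{equation}\label{expl}
N(f)=b\bar f+\sum_{r\geq1}a_r(f)p_r .
\end{equation}

Selberg ([Se]) proved that the counting function of the zeros of the Riemann zeta
function has Gaussian fluctuations with logarithmic variance. The eigenvalues of
large random matrices behave in the same way ([CL], [DE]). If one first lets
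$q\to\infty$, the zeros of a random hypersurface become the eigenangles of a random
symplectic or orthogonal matrix ([KaS]), and the Gaussian law carries over. For
fixed $q$ no such equidistribution theorem is available. In this regime Faifman and
Rudnick obtained the following result.
\medskip

\noindent{\bf Theorem} ([FR]) {\it Let $q$ be odd, and let $D\in k[x]$ be a uniformly
chosen monic squarefree polynomial of degree $2g+2$. Let $I=[-\beta,\beta]$, where
either $\beta\in(0,\pi)$ is fixed, or $\beta\to0$ and $g\beta\to\infty$. Then for the
curve $y^2=D(x)$ the variable
$(N(I)-2g\beta/\pi)/\sqrt{2\pi^{-2}\log(g\beta)}$ tends in distribution to the
standard normal law $\cN(0,1)$ as $g\to\infty$.}
\medskip

This was extended to cyclic and abelian covers ([X1], [X2]) and to Artin--Schreier
covers ([BDFLS]). In these families the zeta function factors into $L$-functions of
characters of a fixed function field. For plane curves and complete intersections,
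Poonen's sieve ([Po]) gives the limit law of $p_r$ for fixed $r$ ([BDFL], [BK], see
also [How]). To our knowledge the Gaussian law for $N(I)$ has remained open for
these families.

The obstacle is one of range. A closed point of degree $r$ is guaranteed to impose
independent conditions on $S_d$ only when $r\leq d+1$. The variance of $N(I)$,
however, is spread evenly over the dyadic ranges of $r$ up to $b\asymp d^n$. Beyond
$r=d+1$ the failure of independence is serious: a plane curve contains a line with
probability of order $q^{-d}$, and it then has about $q^r$ additional points over
$\F_{q^r}$. Our main result overcomes this obstacle and needs only that the variance
diverge.
\medskip

\noindent{\bf Theorem 1} {\it Let $f_d$ be real functions on the circle with uniformly
bounded total variation, and suppose that
$$\sigma_d^2:=\sum_{r=1}^br\,a_r(f_d)^2\longrightarrow\infty .$$
Then for a random smooth $X$ the variable $(N(f_d)-b\bar f_d)/\sigma_d$ tends in
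distribution to $\cN(0,1)$.}
\medskip

\noindent{\bf Remark 1} For $I=[\alpha,\beta]$ one has
$a_r(\one_I)=(\sin r\beta-\sin r\alpha)/\pi r$. Hence, if $I$ stays in a compact
subset of $(0,\pi)$ and $b|I|\to\infty$, however slowly, then
$$\frac{N(I)-b|I|/2\pi}{\sqrt{\pi^{-2}\log(b|I|)}}\longrightarrow\cN(0,1).$$
For $I=[-\beta,\beta]$ with $\beta\leq\pi/2$ and $b\beta\to\infty$, the same holds
with $2\pi^{-2}$ in place of $\pi^{-2}$, as in [FR].
\medskip

The other half of Selberg's theorem concerns the modulus of the zeta function. Put
$Z(\theta)=\cL(q^{-m/2}e^{-i\theta})$. For fixed $\theta_0\in[0,\pi]$ define
$$(\mu,\sigma^2)=\begin{cases}\bigl(0,\ \frac12\log b\bigr),&0<\theta_0<\pi,\\[2pt]
\bigl(\frac{(-1)^{m+1}}2\log b,\ \log b\bigr),&\theta_0\in\{0,\pi\}.\end{cases}$$

\noindent{\bf Theorem 2} {\it Let $0<h\leq1/b$ satisfy $\log(1/bh)=o(\sqrt{\log b})$.
Let $U$ be uniform on $[0,h]$ and independent of the random smooth $X$. Then
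$(\log|Z(\theta_0+U)|-\mu)/\sigma$ tends in distribution to $\cN(0,1)$. Moreover, for
every real $x$,
$$\limsup\ \Prob\bigl(\log|Z(\theta_0)|\geq\mu+x\sigma\bigm|\cS\bigr)
\leq\frac1{\sqrt{2\pi}}\int_x^\infty e^{-u^2/2}du .$$}

\noindent{\bf Remark 2} At $\theta_0=0$ the values of $\mu$ and $\sigma$ are those
predicted by Keating and Snaith ([KeS]) for symplectic families ($m=1$) and for
orthogonal families ($m=2$). The shift $U$ may be much smaller than the mean spacing.
Without a shift we prove only the upper bound, since a two-sided law would imply that
$Z(\theta_0)\neq0$ for almost all $X$. For results of this type over $\mathbb Q$ see
[Hou].
\medskip

For an individual $X$, formula (\ref{count}) and the Erd\H os--Tur\'an inequality bound
the discrepancy of the zeros by $O(b/\log b)$. A typical $X$ is far more rigid.
\medskip

\noindent{\bf Theorem 3} {\it There is $C=C(n,q)$ such that, with probability tending to
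one, a random smooth $X$ satisfies
$\bigl|N(I)-b|I|/2\pi\bigr|\leq C(\log d)^n$ for all arcs $I$.}
\medskip

\noindent{\bf Remark 3} We do not treat $m\geq3$. There our argument would require
control of more than the top cohomology of the hypersurface sections of $X$.
\medskip

The proofs rest on a division of the closed points into two classes. A point of degree
$r$ which lies on no $k$-hypersurface of degree about $r^{1/n}/20$ imposes independent
conditions already in degree $O(r^{1/n})$. Any fixed number of such points are therefore
exactly independent throughout the range $r=o(b)$. The remaining points lie on at most
$q^{r/100}$ hypersurfaces, and we count them geometrically. Sections 2, 3 and 4 contain
the proofs of the three theorems. A lemma on products of subspaces is deferred to the
Appendix.

\section{Proof of Theorem 1}

Throughout, $d$ is large, and implied constants may depend on $n$, $q$ and the bound
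on the total variation. We use three known facts.
\medskip

(A) Let $\cS_s\supset\cS$ be the event that $X$ is smooth of dimension $m$ at all of its
closed points of degree at most $s$. The probability $\Prob(\cS)$ tends to a nonzero
Euler product, and $\Prob(\cS_s)$ tends to the partial product over points of degree at
most $s$ ([Po], [BK]). Thus
$$\lim_{d\to\infty}\Prob(\cS)>0,\qquad
\lim_{s\to\infty}\lim_{d\to\infty}\Prob(\cS_s\setminus\cS)=0 .$$

(B) Let $V\subset\PP^n$ be a closed set defined over $k$, of pure dimension $j$ and
degree at most $\delta$, and let $Q=q^r$. Let $\nu_r(V)$ be the number of geometric
irreducible components of $V$ that are defined over $\F_Q$. Then
$$\#V(\F_Q)\ll\delta Q^j,\qquad\#V(\F_Q)=\nu_r(V)Q^j+O(\delta^5Q^{j-1/2}).$$
The second estimate is the effective Lang--Weil bound of [CM], applied to an affine part
of each component defined over $\F_Q$. The other points lie at infinity or on two
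components. They are covered by the first estimate, as is the case $Q\ll\delta^2$.
\medskip

(C) For every arc $I$ and $K\geq1$ there are trigonometric polynomials
$g^-\leq\one_I\leq g^+$ of degree at most $K$ with $\bar g^+-\bar g^-=2/(K+1)$ (Selberg,
see [M], Chapter 1). A function $f$ of total variation $O(1)$ is a constant plus an
integral of indicators of arcs against a signed measure of mass $O(1)$. To see this,
write $f$ as a difference of two monotone functions on $[0,2\pi)$ and slice each along
its level sets. Hence there are trigonometric polynomials $f^-\leq f\leq f^+$ of degree
at most $K$ with
\begin{equation}\label{maj}
\bar f^\pm=\bar f+O(1/K),\qquad
a_r(f^\pm)=a_r(f)+O(1/K)\ll1/r\quad(1\leq r\leq K).
\end{equation}
The use of these majorants follows [FR].
\medskip

For a reduced closed $k$-subscheme $V\subset\PP^n$ let $h_V(e)$ be its Hilbert function,
that is, the codimension in $S_e$ of the space of forms vanishing on $V$. For a closed
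point $P$ let $\rho(P)$ be the least $e$ with $h_P(e)=\deg P$.
\medskip

\noindent{\bf Lemma 1} {\it Let $e\geq1$. For a closed point $P$ and a $k$-irreducible
curve $\Gamma$,
$$\rho(P)\leq\frac{6e\deg P}{h_P(e)},\qquad
h_\Gamma(d)\geq\frac12\Bigl\lfloor\frac de\Bigr\rfloor h_\Gamma(e).$$}

\noindent{\bf Proof of Lemma 1} Let $V$ be $P$ or $\Gamma$, and let $x_i$ be a coordinate
that does not vanish identically on $V$. The subspaces $A_e=\{G/x_i^e:G\in S_e\}$ of the
field $k(V)$ contain $1$, increase with $e$ and generate $k(V)$. They satisfy
$\dim A_e=h_V(e)$ and $A_{je}=A_e^j$. Both bounds now follow from Lemma 7 of the
Appendix.\hfill$\Box$
\medskip

\noindent{\bf Lemma 2} {\it Let $P_1,\dots,P_\ell$ be distinct closed points with
$\sum_i(\rho(P_i)+1)\leq d$. Then the events $\{P_i\in X\}$ are independent, with
probabilities $q^{-c\deg P_i}$. For each $s$ there is a constant $t_s$ such that the same
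holds conditionally on $\cS_s$, provided that all $\deg P_i>s$ and
$\sum_i(\rho(P_i)+1)\leq d-t_s$.}
\medskip

\noindent{\bf Proof of Lemma 2} We first show that for distinct closed points $P,P'$ some
form of degree $\rho(P)+1$ vanishes at $P$ and not at $P'$. It is enough to find one over
$\bar k$. Fix a geometric point $z'$ of $P'$. For each geometric point $z$ of $P$ there is
a form of degree $\rho(P)$ which vanishes at the other geometric points of $P$ and not at
$z$. Multiply it by a linear form vanishing at $z'$ and not at $z$. Now take any form of
degree $\rho(P)+1$ that is nonzero at $z'$, and subtract a suitable combination of these
products.

The event $\cS_s$ depends only on the restrictions of $F_1,\dots,F_c$ to a finite scheme
$\Delta$, the union of the first order neighbourhoods of the points of degree at most $s$.
Let the ideal of $\Delta$ be generated in degrees at most $t_s$. For the unconditional
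statement take $\Delta=\emptyset$ and $t_s=0$.

For each $i$ there is then a form $G_i$ of degree $t_s+\sum_{j\neq i}(\rho(P_j)+1)$ which
vanishes on $\Delta$ and at all $P_j$ with $j\neq i$, but not at $P_i$. Since
$d-\deg G_i\geq\rho(P_i)$, the multiples of $G_i$ in $S_d$ take every value at $P_i$. So
the forms of degree $d$ vanishing on $\Delta$ map onto $\bigoplus_ik(P_i)$. Given the
restrictions to $\Delta$, the values of $F_1,\dots,F_c$ at the $P_i$ are therefore
independent and uniform.\hfill$\Box$
\medskip

For $r>\sqrt d$ put $e_r=\lfloor r^{1/n}/20\rfloor$, and let $H_r$ be the union of all
hypersurfaces of degree $e_r$ defined over $k$. Since
$\dim S_{e_r}\leq(2e_r)^n\leq r/100$, there are at most $q^{r/100}$ of them. For
$r\leq\sqrt d$ put $H_r=\emptyset$. We call a closed point $P$ of degree $r$ {\it generic}
if $P\notin H_r$. If $P$ is generic and $r>\sqrt d$, then $h_P(e_r)=\dim S_{e_r}\gg r$.
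Lemma 1, with $e=1$ or $e=e_r$, gives
\begin{equation}\label{reg}
\rho(P)\ll\sqrt d+(\deg P)^{1/n}\qquad\text{for all generic }P .
\end{equation}
Define
$$T_r=r\,q^{-rm/2}\sum_{P\text{ generic},\ \deg P=r}\bigl(\one_{P\in X}-q^{-cr}\bigr).$$
By (B), the number of generic points of degree $r$ is $r^{-1}q^{rn}(1+O(q^{-r/2}))$. If
$K=o(d^n)$, then by (\ref{reg}) Lemma 2 applies to any fixed number of generic points of
degree at most $K$. In particular $T_1,\dots,T_K$ are centred and orthogonal, and
\begin{equation}\label{var}
\E\,T_r^2=r\bigl(1+O(q^{-r/2})\bigr).
\end{equation}

We want to replace $p_r$ by $T_r$. For curves, B\'ezout's theorem will dispose of the
points of $H_r$. For surfaces, each $k$-curve on $X$ can carry about $q^r$ points over
$\F_{q^r}$, which is already the scale of the fluctuations in (\ref{count}). We must
therefore know the components of $X\cap H_r$ exactly.

In the next two lemmas $(m,n)=(2,3)$ and $t=\lfloor d/2000\rfloor$. A surface $Y$ of degree
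$s$ has $h_Y(u)=\sum_{i=0}^{s-1}\binom{u-i+2}2$ for $u\geq s-1$. Consequently
\begin{equation}\label{hilb}
\tfrac16su^2\leq h_Y(u-1)\leq h_Y(u)\leq3su^2,\qquad\dim S_s\leq4su^2\qquad(1\leq s\leq u).
\end{equation}

\noindent{\bf Lemma 3} {\it With probability $1-o(1)$, the set $X\cap\{G=G'=0\}$ is finite for
all coprime forms $G,G'$ over $k$ of degree at most $t$.}
\medskip

\noindent{\bf Proof of Lemma 3} If the set is infinite, then $X$ contains a $k$-irreducible
curve $\Gamma\subset\{G=G'=0\}$. Let $G_0\neq0$ be a form of least degree $s$ vanishing on
$\Gamma$. It is irreducible over $k$. Let $G_1$ be a form of least degree $u$ which vanishes
on $\Gamma$ and is not divisible by $G_0$. Then $s\leq u\leq t$.

The curve $\Gamma$ is one of at most $su$ components of $\{G_0=G_1=0\}$, and only the class of
$G_1$ modulo $G_0$ matters. By (\ref{hilb}) there are at most $su\,q^{7su^2}$ curves $\Gamma$
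with given $s$ and $u$.

Each of them lies in $X$ with probability $q^{-h_\Gamma(d)}$. If $u\geq2$, the minimality of $u$
gives $h_\Gamma(u-1)=h_Y(u-1)$ for $Y=\{G_0=0\}$. Lemma 1 and (\ref{hilb}) then give
$h_\Gamma(d)\geq sud/24$. This also holds for $u=1$, when $\Gamma$ is a line. Since
$7u\leq d/48$, the total probability is at most $\sum_{s,u\geq1}su\,q^{-sud/48}=o(1)$.
\hfill$\Box$
\medskip

For a single fixed $Y$, the next statement is an instance of the Bertini theorem of Charles and
Poonen ([CP]). We need it for all surfaces of degree up to $t$ at once. The idea of detecting
components through the variance of a point count appears in [PS].
\medskip

\noindent{\bf Lemma 4} {\it Outside an event of probability $o(1)$, if $X$ is smooth then
$\nu_r(X\cap Y)=\nu_r(Y)$ for all $r\geq1$ and all $k$-irreducible surfaces $Y$ of degree at most
$t$.}
\medskip

\noindent{\bf Proof of Lemma 4} Let $Y=\{G=0\}$ have degree $s\leq t$. First take $r$ in the window
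\begin{equation}\label{win}
std/200\leq r\leq std/100 ,
\end{equation}
and put $Q=q^r$. Then $st^2\leq r/10$ and $d=Q^{o(1)}$. By (\ref{hilb}) there are at most
$Q^{0.3}$ classes of forms of degree $t$ modulo $G$, and at most $Q^{0.4}$ surfaces of degree $s$.

Let $Y^\circ$ be the set of points of $Y(\F_Q)$ of exact degree $r$ at which the only vanishing
forms in $S_t$ are the multiples of $G$. The other points of $Y(\F_Q)$ are defined over proper
subfields or lie on one of $Q^{0.3}$ curves $\{G=G'=0\}$ with $G'\in S_t$ coprime to $G$. By (B),
$$\#Y^\circ=(\nu_r(Y)+o(1))\,Q^2$$
uniformly in $Y$ and $r$.

A closed point $P$ belonging to $Y^\circ$ has $h_P(t)=h_Y(t)$, so Lemma 1 gives
$\rho(P)\leq36r/(st)\leq0.36\,d$. By Lemma 2 these closed points lie in $X$ pairwise
independently, each with probability $1/Q$. Hence $\#(X\cap Y^\circ)$ has mean
$(\nu_r(Y)+o(1))Q$ and variance $O(rdQ)$. By Chebyshev's inequality the bound
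\begin{equation}\label{cheb}
\bigl|\#(X\cap Y^\circ)-\nu_r(Y)Q\bigr|\leq Q/2
\end{equation}
fails with probability $O(rd/Q)$. The probability that it fails for some $Y$ and some $r$ in
(\ref{win}) is thus
$$\ll\sum_{s\leq t}\ \sum_{r\geq td/200}rd\,q^{-0.6r}=o(1).$$

Suppose that $X$ is smooth and that (\ref{cheb}) and the conclusion of Lemma 3 hold. Then $X\cap Y$
is a curve of degree at most $ds$, and each set $X\cap\{G=G'=0\}$ has at most $d^3$ points. So only
$o(Q)$ points of $(X\cap Y)(\F_Q)$ lie outside $Y^\circ$. Comparing (\ref{cheb}) with (B), we see
that the integers $\nu_r(X\cap Y)$ and $\nu_r(Y)$ agree for all $r$ in (\ref{win}).

These two numbers are the traces of the $r$-th powers of permutation matrices of sizes at most $ds$
and $s$. Their difference therefore has the form $\sum_\zeta c_\zeta\zeta^r$, with at most $ds+s$
distinct roots of unity $\zeta$. It vanishes for more than $ds+s$ consecutive values of $r$, so
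every $c_\zeta$ is zero.\hfill$\Box$
\medskip

We return to general $(m,n)$. For $m=1$ put $\Omega=\cS$. For $m=2$ let $\Omega$ be the part of
$\cS$ on which the conclusions of Lemmas 3 and 4 hold. In both cases $\Prob(\Omega\mid\cS)\to1$.
Let $\eta_r=1$ for even $r$ and $\eta_r=0$ for odd $r$.
\medskip

\noindent{\bf Lemma 5} {\it Let $K=o(d^n)$. Uniformly for $1\leq r\leq K$,
$$(-1)^mp_r=T_r+\eta_r+\varepsilon_r,\qquad\E\bigl(\one_\Omega|\varepsilon_r|\bigr)\ll q^{-r/8}.$$}

\noindent{\bf Proof of Lemma 5} We first note that for all $s\geq1$
\begin{equation}\label{crude}
\E\bigl(\one_\Omega\,|\#X(\F_{q^s})-q^{sm}|\bigr)\ll q^{s(m-1/4)} .
\end{equation}
For $s>\sqrt d$ this follows from (\ref{count}) and $|p_s|\leq b\ll q^{s/4}$. For $s\leq\sqrt d$ all
points of degree dividing $s$ are generic. By Lemma 2, $\#X(\F_{q^s})$ then has mean
$q^{sm}(1+O(q^{-s/2}))$ and variance $O(sq^{sm})$, which again gives (\ref{crude}).

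Put $Q=q^r$. By (\ref{count}),
$$(-1)^mQ^{m/2}p_r=\sum_{x\in\PP^n(\F_Q)}\bigl(\one_{x\in X}-Q^{-c}\bigr)+O(1).$$
The points of exact degree $r$ outside $H_r$ contribute $Q^{m/2}T_r$. The points of smaller degree
contribute
$$\eta_r\,\#X(\F_{q^{r/2}})+O\Bigl(\sum_{s\leq r/3}\#X(\F_{q^s})\Bigr)+O(Q^{n/2-c}).$$
By (\ref{crude}) this equals $\eta_rQ^{m/2}$, up to an error whose $L^1$ norm on $\Omega$ is
$O(Q^{m/2-1/8})$.

It remains to show that on $\Omega$ the points of $H_r$ of exact degree $r$ contribute
$O(Q^{m/2-1/4})$. Here $r>\sqrt d$, so $d=Q^{o(1)}$, and $e_r=o(d)$. A smooth $X$ is geometrically
irreducible and its ideal is generated by $F_1,\dots,F_c$. It therefore lies on no hypersurface of
degree $e_r$, and $X\cap H_r$ has pure dimension $m-1$ and degree at most $d^nQ^{1/100}$. By (B),
including the points of $H_r$ over proper subfields changes the contribution by $O(Q^{m/2-1/4})$. So
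we need to bound
$$D=\#(X\cap H_r)(\F_Q)-Q^{-c}\,\#H_r(\F_Q).$$

If $m=1$, both terms are $O(d^nQ^{1/100})$ by (B), which suffices.

If $m=2$, then $H_r$ is the union of the $k$-irreducible surfaces $Y$ of degree at most $e_r$, and
there are at most $Q^{1/100}$ of these. Two of them share $O(d^2Q)$ points over $\F_Q$. By Lemma 3,
at most $d^3$ of the shared points lie on $X$. Hence
$$D=\sum_Y\Bigl(\#(X\cap Y)(\F_Q)-Q^{-1}\#Y(\F_Q)\Bigr)+O(d^3Q^{1/50}).$$
By Lemma 4 the main terms given by (B) cancel in every summand. This leaves
$D\ll d^{10}Q^{1/2+1/100}\ll Q^{3/4}$, as required.\hfill$\Box$
\medskip

\noindent{\bf Lemma 6} {\it Let $K=o(d^n)$. Let the real numbers $a_r=a_r^{(d)}$ satisfy $a_r\ll1/r$ and
$\tau^2:=\sum_{r\leq K}ra_r^2\to\infty$. Then, conditionally on $\cS$,
$$\frac1\tau\sum_{r\leq K}a_r\bigl(p_r-(-1)^m\eta_r\bigr)\longrightarrow\cN(0,1).$$}

\noindent{\bf Proof of Lemma 6} By Lemma 5 and (A) it suffices to treat $W=\sum_{r\leq K}a_rT_r$. Fix $s$
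and let $W_s$ be the part of this sum with $r>s$. Then $W-W_s=O_s(1)$.

Fix $\ell$ as well. By (\ref{reg}) and Lemma 2, for large $d$ the first $\ell$ moments of $W_s$ given
$\cS_s$ are the same as if all the indicators $\one_{P\in X}$ in it were independent. The same is then
true of the first $\ell$ cumulants. The first cumulant is zero, and the second is $\tau^2+O_s(1)$, as in
(\ref{var}).

A Bernoulli variable with mean $p$ has $j$-th cumulant $O_j(p)$. A point of degree $r$ enters $W_s$ with
weight $O(q^{-rm/2})$. So for $3\leq j\leq\ell$ the $j$-th cumulant of $W_s$ is
$$\ll_j\sum_{r\geq1}q^{rn}\,q^{-cr}\,q^{-jrm/2}=\sum_{r\geq1}q^{-(j-2)rm/2}\ll1 .$$
By the method of moments, $W/\tau\to\cN(0,1)$ conditionally on $\cS_s$.

The total variation distance between $\Prob(\cdot\mid\cS)$ and $\Prob(\cdot\mid\cS_s)$ is
$\Prob(\cS_s\setminus\cS)/\Prob(\cS_s)$. We let $d\to\infty$, then $s\to\infty$, and use (A).
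\hfill$\Box$
\medskip

Now let $f=f_d$ be as in Theorem 1. Since $\sigma_d^2\ll\log b$, the integer
$K=\lfloor b/\sqrt{\sigma_d}\rfloor$ tends to infinity, and $K=o(d^n)$. Let $f^\pm$ be as in (C). By
(\ref{maj}) and the triangle inequality,
$$\Bigl(\sum_{r\leq K}r\,a_r(f^\pm)^2\Bigr)^{1/2}
=\bigl(\sigma_d^2+O(\log\sigma_d)\bigr)^{1/2}+O(1)\sim\sigma_d .$$
The sum $\sum_{r\leq K}\eta_ra_r(f)$ is the average of the values at $0$ and $\pi$ of a Fourier partial
sum of $f-\bar f$. It is $O(1)$, because $f$ has total variation $O(1)$. By (\ref{maj}) the same bound
holds with $f^\pm$ in place of $f$. Finally, $b(\bar f^\pm-\bar f)\ll\sqrt{\sigma_d}$.

Formula (\ref{expl}) and Lemma 6 now show that both variables $(N(f^\pm)-b\bar f)/\sigma_d$ tend to
$\cN(0,1)$. As $N(f^-)\leq N(f)\leq N(f^+)$, this proves Theorem 1.\hfill$\Box$

\section{Proof of Theorem 2}

Choose $\omega\to\infty$ so slowly that
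\begin{equation}\label{om}
\omega\bigl(\log\omega+\log(1/bh)\bigr)=o(\sqrt{\log b}),
\end{equation}
and put $K=\lfloor b/\omega\rfloor$. We have $\log|Z(\theta)|=\sum_j\Lambda(\theta_j-\theta)$, where
$$\Lambda(x)=\log|1-e^{ix}|=-\sum_{r\geq1}\frac{\cos rx}r .$$
Fix a smooth nonincreasing function $w$ with $w=1$ on $[0,\frac12]$ and $w=0$ on $[1,\infty)$. Write
$$\Lambda=g+R,\qquad g(x)=-\sum_{r\geq1}w(r/K)\frac{\cos rx}r .$$

We begin with $R$. Let $\|x\|$ be the distance from $x$ to $2\pi\mathbb Z$. The second differences of the
sequence $(1-w(r/K))/r$ have absolute sum $O(K^{-2})$. Summing by parts twice gives
$R(x)\ll(K\|x\|)^{-2}$. For $K\|x\|\leq1$ we have $g(x)=-\log K+O(1)$, and so $R(x)=\log(K\|x\|)+O(1)$.
Put $M(x)=\min(1,(K\|x\|)^{-2})$. Since $Kh\to0$, we obtain
\begin{equation}\label{R}
R(x)\leq CM(x),\qquad\frac1h\int_0^h|R(x-u)|\,du\ll M(x)\log\frac1{Kh}
\end{equation}
for some constant $C$.

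If $J$ is an arc of length $1/K$, all Fourier coefficients of its majorant from (C) are $O(1/K)$. By
(\ref{expl}), (\ref{var}) and Lemma 5,
$$\E\bigl(\one_\Omega N(J)\bigr)\ll\frac bK+\frac1K\Bigl(\sum_{r\leq K}r\Bigr)^{1/2}+1\ll\omega .$$
Covering the circle by such arcs, we find
\begin{equation}\label{M}
\E\Bigl(\one_\Omega\sum_jM(\theta_j-\theta_0)\Bigr)\ll\omega .
\end{equation}
By (\ref{om}), (\ref{R}) and (\ref{M}), conditionally on $\cS$ the sum $\sum_jR(\theta_j-\theta_0-U)$ is
$o(\sigma)$ in probability. So is the positive part of $\sum_jR(\theta_j-\theta_0)$.

We turn to $g$. For $\theta=\theta_0+u$ with $0\leq u\leq h$,
$$\sum_jg(\theta_j-\theta)=\sum_{r\leq K}a_rp_r,\qquad a_r=-w(r/K)\frac{\cos r\theta}r .$$
Here $\cos r\theta=\cos r\theta_0+O(r/b)$. For fixed $x$, the sums $\sum_rw(r/K)^i\cos(rx)/r$ with
$i=1,2$ equal $\log K+O(1)$ if $\|x\|=0$, and are bounded otherwise. Hence, uniformly in $u$,
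$$\sum_{r\leq K}ra_r^2\sim\sigma^2,\qquad(-1)^m\sum_{r\leq K}\eta_ra_r=\mu+O(\log\omega).$$
Lemma 6 shows that $(\sum_jg(\theta_j-\theta_0-u)-\mu)/\sigma\to\cN(0,1)$ for every sequence
$u=u_d\in[0,h]$, and therefore uniformly in $u$. Averaging over $u$ gives the first assertion of
Theorem 2, and taking $u=0$ gives the second.\hfill$\Box$

\section{Proof of Theorem 3}

Let $\ell=2\lceil n\log d\rceil$ and $K=\lfloor\delta d^n/\ell^n\rfloor$. By (\ref{reg}), if the constant
$\delta>0$ is small enough, Lemma 2 applies to any $\ell$ generic points of degree at most $K$.

Let $g$ be the majorant or the minorant of an arc from (C), and put $W=\sum_{r\leq K}a_r(g)T_r$. Then
$\E W^\ell=\E\widetilde W^\ell$, where $\widetilde W$ is a sum of independent centred variables. These
variables are bounded by $O(1)$ and have total variance $O(\log d)$. Hence
$\E e^{\pm\widetilde W}\leq d^{O(1)}$, and $\Prob(|\widetilde W|>x)\leq d^{O(1)}e^{-x}$. It follows that
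$$(\E W^\ell)^{1/\ell}\ll\log d+\ell\ll\log d .$$
By Markov's inequality there is a constant $C_1$ such that
$$\Prob(|W|>C_1\log d)\leq e^{-2\ell}\leq d^{-4n}.$$

There are $O(d^{2n})$ arcs $I$ with endpoints in $(2\pi/K)\mathbb Z$. With probability $1-o(1)$ we thus have
$|W|\leq C_1\log d$ for the majorants and minorants of all of them. By Lemma 5, we also have
$\sum_{r\leq K}|\varepsilon_r|\leq\log d$ with conditional probability $1-o(1)$ given $\cS$. On these
events (\ref{expl}) and (\ref{maj}) give
$$N(I)-\frac{b|I|}{2\pi}\ll\frac bK+\log d\ll(\log d)^n$$
for all such $I$. An arbitrary arc lies between two of them, the inner one possibly empty, whose lengths
differ by $O(1/K)$. This proves Theorem 3.\hfill$\Box$

\section*{Appendix}

For $k$-subspaces $A,B$ of a field $L\supset k$, let $AB$ be the span of all products. The following lemma
is a linear form of Olson's theorem on product sets, and is close to the linear Kneser theorem of [HLX]. We
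include a short proof by Hamidoune's method of atoms ([Ha]), which was carried over to field extensions in
[BSZ].
\medskip

\noindent{\bf Lemma 7} {\it Let $[L:k]=r\leq\infty$. Let $A\subset L$ be a subspace of finite dimension $a$
which contains $1$ and generates $L$ as a field over $k$. Then for every nonzero finite-dimensional subspace
$B$,
$$\dim AB\geq\dim B+\frac a2\Bigl(1-\frac{\dim B}r\Bigr).$$
If $r<\infty$, then $A^j=L$ for some $j\leq6r/a$.}
\medskip

\noindent{\bf Proof} Put $\lambda=1-a/(2r)$ and $\varphi(B)=\dim AB-\lambda\dim B$. We must show that
$\varphi\geq a/2$ on nonzero subspaces. The minimum is attained, since $\varphi$ takes finitely many values if
$r<\infty$ and nonnegative integer values if $r=\infty$.

From $A(B+B')=AB+AB'$ and $A(B\cap B')\subset AB\cap AB'$ we get
$$\varphi(B+B')+\varphi(B\cap B')\leq\varphi(B)+\varphi(B').$$
So a nonzero intersection of two minimizers is a minimizer. Let $H$ be a minimizer of least dimension. As
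$\varphi(xB)=\varphi(B)$ for $x\neq0$, we may assume that $1\in H$. For $0\neq x\in H$ the space $H\cap xH$
contains $x$, and hence $xH=H$. Thus $H$ is a subfield of $L$.

If $H=L$, then $\varphi(H)=(1-\lambda)r=a/2$. Otherwise $A\not\subset H$, so $AH$ is an $H$-vector space
strictly larger than $H$. Then $\dim AH\geq2\dim H$, and $\varphi(H)\geq\frac12\dim AH\geq a/2$. This proves
the inequality.

Let $r<\infty$. As long as $\dim A^j\leq r/2$, multiplication by $A$ raises the dimension by at least $a/4$. So
$B=A^J$ has dimension greater than $r/2$ for $J=\lceil2r/a\rceil$. If a nonzero linear functional $\psi$ on $L$
vanished on $B^2$, then $B$ would be totally isotropic for the nondegenerate form $\psi(xy)$. This would force
$\dim B\leq r/2$. Hence $A^{2J}=L$, and $2J\leq4r/a+2\leq6r/a$.\hfill$\Box$

\end{document}
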